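# Walking equivalences and chain complexes

Claude

*Autonomous unpublished manuscript*

## Abstract

A coherent walking equivalence is a contractible free strict ω-category with two objects. Hadzihasanovic has built a filtered chain complex from polarised noncrossing partitions, and has conjectured that it is the chain complex of a self-dual coherent walking equivalence, with the stages of the filtration giving the corresponding objects for $n$-categories. We prove this conjecture by means of a lifting theorem from acyclic chain complexes to free ω-categories. We also find the least possible numbers of generators for a coherent walking equivalence. In dimensions $0,1,2,\ldots$ they are $2,2,4,5,5,5,\ldots$ in general and $2,2,4,6,6,6,\ldots$ in the self-dual case.

## 1. Introduction

This paper is about invertibility in strict ω-categories. A coherent walking equivalence is a contractible free ω-category with two objects; it contains an arrow, a weak inverse, and coherence cells in every dimension. The analogue for 2-categories is the walking adjoint equivalence (see Lack [10]), and there is a candidate in the next dimension due to Gurski [6]. A model for ω-categories with finitely many generators in each dimension was proposed by Ozornova and Rovelli [13], and was proved contractible by Hadzihasanovic, Loubaton, Ozornova and Rovelli [8]. It has separate left and right inverses, and it is not self-dual: no automorphism exchanges its two objects. Its number of generators grows exponentially with the dimension.

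Steiner [15] showed that loop-free ω-categories can be constructed from chain complexes with bases. Hadzihasanovic [7] has proposed to reach a self-dual model by the same route. He constructs a chain complex $E$, filtered by acyclic subcomplexes $E^{(k)}$. His conjecture, as stated in the introduction to [7] (see also Conjecture 3.3 there), has two parts. First, $E$ is the chain complex of a self-dual coherent walking equivalence. Second, each $E^{(k)}$ is the chain complex of an ω-category whose $k$-truncation is a coherent self-dual walking equivalence for $k$-categories. He lifts $E^{(0)}$ and $E^{(1)}$, together with some further families of cells. We will prove both parts. The sources and targets of our generators come from existence theorems; we do not give closed formulae for them.

As in [15], the method is to decide questions about cells by calculating with chains. Our bases are very far from loop-free, and we use connectivity instead. Under suitable connectivity conditions we show that parallel cells are distinguished by their chains and that every cycle is the difference of two parallel cells. The second statement needs invertibility only in dimensions one and two, and this is what allows us to lift the filtration.

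The same method shows that there are much smaller models. Five generators in each dimension above two are necessary and sufficient, and six are necessary and sufficient for a self-dual model.

Section 2 contains the definitions and the results that we quote. Cells are compared with chains in Section 3, the lifting theorem is proved in Section 4, and the conjecture is deduced in Section 5. The smallest models are found in Section 6. Section 7 compares our results with earlier ones.

## 2. Polygraphs and their chain complexes

We follow the notation of [15]. An ω-category is a single set $C$ with source and target operators $d_n^-,d_n^+$ and with composites $x\mathbin{\#}_n y$, defined when $d_n^+x=d_n^-y$. We often write $xy$ for $x\mathbin{\#}_0y$. The elements fixed by $d_n^\pm$ form a sub-ω-category $C_n$, and we call them *$n$-cells*. Thus an $n$-cell is also an $(n+1)$-cell, namely its own identity. The 0-cells are called *objects*.

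Two $n$-cells are *parallel* if $n=0$ or if they have the same images under $d_{n-1}^-$ and under $d_{n-1}^+$. For an $(n+1)$-cell $x$, the notation $x\colon a\to b$ means that $d_n^-x=a$ and $d_n^+x=b$. An $n$-cell with $n>0$ is *invertible* if it has an inverse under $\#_{n-1}$. Any composite of invertible $n$-cells is invertible.

**Definition 2.1.** The *chain complex* $\lambda C$ of an ω-category $C$ is as follows. The group $(\lambda C)_n$ has a generator $[x]_n$ for each $n$-cell $x$, with relations $[x\mathbin{\#}_ky]_n=[x]_n+[y]_n$ for $k<n$. The boundary and augmentation are given by
$$\partial[x]_{n+1}=[d_n^+x]_n-[d_n^-x]_n,\qquad \varepsilon[x]_0=1.$$

We omit the subscript from $[x]_n$ when it is clear. An augmented complex is *acyclic* if it is exact when the augmentation is included.

As a functor to nonnegatively graded chain complexes, $\lambda$ has a right adjoint $\mu$. The elements of $\mu K$ are the finitely supported double sequences $(x_0^-,x_0^+,x_1^-,x_1^+,\ldots)$ with $x_n^\alpha\in K_n$ and $\partial x_{n+1}^\alpha=x_n^+-x_n^-$, and composition is given by
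$$x\mathbin{\#}_ny=x-d_n^+x+y;$$
see [15, Definition 2.6]. The unit of the adjunction sends a cell $x$ to the sequence of chains $[d_n^\alpha x]_n$.

**Definition 2.2.** A *polygraph* is an ω-category $P$ with a graded set of generators such that $P_0$ is the set of 0-dimensional generators and such that each $P_{n+1}$ is obtained from $P_n$ by freely adjoining the $(n+1)$-dimensional generators between parallel $n$-cells.

We use the following standard facts; see [1]. The generators of a polygraph $P$ form a basis for $\lambda P$. For $n>0$, an $n$-cell which is not in $P_{n-1}$ has the form $x_1\mathbin{\#}_{n-1}\cdots\mathbin{\#}_{n-1}x_r$, where each $x_i$ is a composite of one $n$-dimensional generator with $(n-1)$-cells. In particular $[x]_n$ is always a sum of basis elements, and it vanishes only if $x\in P_{n-1}$. When we write $\lambda P=K$ for a complex $K$ with a basis, we mean that the bases correspond, so that the two sides agree as augmented directed complexes in the sense of [15].

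**Definition 2.3.** An ω-category is *$n$-full* if it is non-empty and if, for $k<n$, there is a $(k+1)$-cell $a\to b$ whenever $a$ and $b$ are parallel $k$-cells. It is *contractible* if it is $n$-full for all $n$. A *coherent walking equivalence* is a contractible polygraph with exactly two objects $s$ and $t$. A polygraph with these two objects is *self-dual* if it is equipped with an involutive automorphism $x\mapsto x^*$ which permutes the generators and exchanges $s$ and $t$.

The *$n$-truncation* $\tau_nC$ is the quotient of $C_n$ in which the source and target of each $(n+1)$-cell are identified. The functor $\tau_n$ is left adjoint to the inclusion of $n$-categories. If $C$ is $(n+1)$-full then $\tau_nC$ is contractible.

We also need some homotopy theory. *Equivalence* of parallel cells is the largest family of relations with the following property: if two $k$-cells $a$ and $b$ are equivalent, then there are $x\colon a\to b$ and $y\colon b\to a$ such that $x\mathbin{\#}_ky$ and $y\mathbin{\#}_kx$ are equivalent to $a$ and $b$ as $(k+1)$-cells. A morphism $F\colon C\to D$ is a *weak equivalence* if each object of $D$ is equivalent to an object in the image and if, for parallel cells $a$ and $b$ of $C$, each cell $Fa\to Fb$ is equivalent to the image of a cell $a\to b$. Note that a weak equivalence between $n$-categories cannot identify distinct parallel $n$-cells.

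For $0\le p\le m\le\omega$, an *$(m,p)$-category* is an $m$-category in which the $k$-cells are invertible for all $k>p$. An *ω-groupoid* is an $(\omega,0)$-category.

**Theorem 2.4.** (i) *The $(m,p)$-categories form a model category with the weak equivalences just described. Its fibrations are the morphisms which are fibrations of ω-categories, every object is fibrant, and freely adjoining cells is a cofibration.*

(ii) *An ω-category is contractible if and only if its morphism to the one-element ω-category is a weak equivalence.*

(iii) *The functors $\lambda$ and $\mu$ form a Quillen adjunction between ω-categories and nonnegatively graded chain complexes with the projective model structure.*

Parts (i) and (ii) are due to Lafont, Métayer and Worytkiewicz [11] and to Ara and Métayer [3]; see also [2]. For part (iii) see [5] or [1].

It follows that the reflections between these categories preserve cofibrant objects. Since $\mu K$ is always an ω-groupoid, $\lambda$ is a left Quillen functor on $(\omega,p)$-categories, and reflection into $(\omega,p)$-categories does not change the chain complex. In particular, a contractible cofibrant $(\omega,p)$-category has an acyclic chain complex.

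## 3. Cells and cycles

In this section we show how far the cells of a highly connected ω-category are controlled by its chain complex. We begin by moving cells to a place where they commute.

**Definition 3.1.** Let $v$ be an object and let $n\ge2$. An *$n$-scalar at $v$* is an $n$-cell $x$ such that $d_{n-1}^-x=d_{n-1}^+x=v$.

By the Eckmann–Hilton argument, the operations $\#_0,\ldots,\#_{n-1}$ agree on the $n$-scalars at $v$ and make them into a commutative monoid with identity $v$. The chain of a scalar is a cycle.

For $n$-cells $x$ and $y$, we write $x\Rightarrow y$ if there is an $(n+1)$-cell $x\to y$. This is a preorder compatible with all the compositions. A cell $x$ is a *loop at $v$* if $d_0^-x=d_0^+x=v$.

**Proposition 3.2.** *Let $C$ be an $n$-full ω-category with $n\ge2$. To each $n$-cell $x$ which is a loop at $v$ one can assign an $n$-scalar $x^\circ$ at $v$, using only $C_n$, so that the following hold whenever $x$ and $y$ are parallel.*

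(i) $[x^\circ]-[x]=[y^\circ]-[y]$.

(ii) *If $axa'\Rightarrow byb'$, where $a,b$ are parallel $n$-cells and $a',b'$ are parallel $n$-cells, then $ax^\circ a'\Rightarrow by^\circ b'$.*

*Proof.* For each ordered pair of parallel $k$-cells with $k<n$, choose a $(k+1)$-cell from the first to the second. Put $x_0=x$, and for $1\le k\le n-1$ put
$$x_k=l_k\mathbin{\#}_kx_{k-1}\mathbin{\#}_kr_k,$$
where $l_k\colon v\to d_k^-x_{k-1}$ and $r_k\colon d_k^+x_{k-1}\to v$ are the chosen cells. Inductively $d_k^\pm x_k=v$, so these cells exist and $x^\circ=x_{n-1}$ is a scalar.

Parallel cells use the same $l_k$ and $r_k$, which gives (i). For (ii), the interchange law gives
$$ax_ka'=\bigl((d_k^-a)\,l_k\,(d_k^-a')\bigr)\mathbin{\#}_k(ax_{k-1}a')\mathbin{\#}_k\bigl((d_k^+a)\,r_k\,(d_k^+a')\bigr),$$
and the corresponding formula for $by_kb'$ has the same outer factors. ∎

We refer to the passage from $x$ to $x^\circ$ as *closing* $x$.

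**Proposition 3.3.** *Let $X$ be an $n$-full cofibrant $(\omega,p)$-category with $n\ge2$, and let $v$ be an object. Then every $n$-cycle in $\lambda X$ has the form $[y]-[x]$, where $x$ and $y$ are $n$-scalars at $v$.*

*Proof.* Working with $(\omega,p)$-categories, adjoin to $X$ an $(n+1)$-cell for each ordered pair of parallel $n$-cells, then an $(n+2)$-cell for each ordered pair of parallel $(n+1)$-cells, and so on. Adjoining $(k+1)$-cells does not change the $k$-cells. Indeed the functor $C\mapsto C_k$ preserves colimits, having a right adjoint which supplies a unique $(k+1)$-cell for each parallel pair.

The result is therefore a contractible cofibrant $(\omega,p)$-category $Y$ with $Y_n=X_n$. Since $\lambda Y$ is acyclic, each $n$-cycle is a sum $\sum([y_i]-[x_i])$ in which $x_i$ and $y_i$ are parallel $n$-cells of $X$. By composing with 1-cells we can make them loops at $v$ without changing their chains. We now take $x=\prod x_i^\circ$ and $y=\prod y_i^\circ$. ∎

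**Proposition 3.4.** *Let $X$ be an $n$-full cofibrant $(\omega,p)$-category with $n\ge2$, and suppose that every $n$-cell of $\tau_nX$ is invertible. If $x$ and $y$ are parallel $n$-cells such that $[y]-[x]$ is a boundary, then $x=y$ in $\tau_nX$.*

*Proof.* Let $D=\tau_nX$ and let $q=\min\{p,n\}$, so that $D$ is a cofibrant $(n,q)$-category. Parallel $(n-1)$-cells of $D$ are joined by invertible $n$-cells, so they are equivalent. By fullness and downward induction, parallel $k$-cells are equivalent for all $k<n$.

Let $B$ be the sub-$n$-category of $D$ consisting of the $n$-scalars at some object. It is an abelian group, and the previous paragraph shows that the inclusion $i\colon B\to D$ is a weak equivalence of $(n,q)$-categories. Since $B$ and $D$ are fibrant and $D$ is cofibrant, there is a morphism $r\colon D\to B$ such that $ir$ is homotopic to the identity. Then $ir$ is a weak equivalence, and so is $r$.

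The morphism $r$ takes each $\#_k$ with $k<n$ to the group operation of $B$. It therefore factors through $(\lambda D)_n$, which is the quotient of $(\lambda X)_n$ by the boundaries. Hence $rx=ry$. Since $r$ is a weak equivalence of $n$-categories, $x=y$ in $D$. ∎

This gives us a test for fullness.

**Proposition 3.5.** *Let $P$ be an $n$-full polygraph with $n\ge2$. Suppose that*

(i) *$d_n^+b\Rightarrow d_n^-b$ for each $(n+1)$-dimensional generator $b$;*

(ii) *each $n$-dimensional generator is invertible in $\tau_nP$;*

(iii) *$H_n(\lambda P)=0$.*

*Then $P$ is $(n+1)$-full.*

*Proof.* By (ii), every $n$-cell of $\tau_nP$ is invertible. The difference of two parallel $n$-cells is a cycle, so by (iii) and Proposition 3.4 they are equal in $\tau_nP$. The property in (i) passes to composites, so $\Rightarrow$ is symmetric. It therefore coincides with equality in $\tau_nP$. ∎

Proposition 3.3 is not enough for filtered complexes, because the stages of the filtration will not be full in high dimensions. We will apply it after inverting the cells of dimension greater than two, and we will then clear denominators.

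For parallel 1-cells $a$ and $b$ in $C$, let $C(a,b)$ consist of the cells $x$ with $d_1^-x=a$ and $d_1^+x=b$. This is an ω-category when dimensions are lowered by two, but we keep the original names for its operators. Let $\Pi$ be the reflection from ω-categories to ω-groupoids. It does not change the set of objects.

**Lemma 3.6.** *The reflection of $C$ into $(\omega,2)$-categories is obtained by applying $\Pi$ to each $C(a,b)$.*

*Proof.* An ω-category is a category enriched in categories enriched in ω-categories, and it is an $(\omega,2)$-category if and only if every $C(a,b)$ is an ω-groupoid. By change of enrichment, it is enough to show that $\Pi$ preserves finite products. A reflection in a cartesian closed category preserves finite products if the reflective subcategory is an exponential ideal [9, A4.3.1]. We must therefore show that $G^A$ is an ω-groupoid whenever $G$ is one.

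For $k\geq 1$, a $k$-cell of $G^A$ consists of morphisms $F,F'\colon A\to G$ and a $k$-cell $\phi_a$ with 0-source $Fa$ and 0-target $F'a$ for each object $a$. The condition is that
$$(Fx)\,\chi_b=\chi_a\,(F'x)$$
whenever $x$ is a cell with 0-source $a$ and 0-target $b$, and $\chi$ is one of the families $d_j^\alpha\phi$ with $j\ge1$. For $k=1$ this condition clearly passes to the family of inverses. For $k\ge2$ we have
$$(Fx)\chi_b=\bigl((Fd_1^-x)\chi_b\bigr)\mathbin{\#}_1\bigl((Fx)(d_1^+\chi_b)\bigr),\qquad 
\chi_a(F'x)=\bigl(\chi_a(F'd_1^-x)\bigr)\mathbin{\#}_1\bigl((d_1^+\chi_a)(F'x)\bigr).$$
It is therefore enough to impose the condition when $x$ is a 1-cell and when $j=1$, and both of these cases pass to the family of inverses. ∎

We can now realise cycles without assuming fullness above dimension two.

**Theorem 3.7.** *Let $P$ be a polygraph such that $\tau_2P$ is contractible. Let $n\ge3$, and suppose that $H_i(\lambda P)=0$ for $3\le i<n$. Then every $n$-cycle in $\lambda P$ has the form $[y]-[x]$, where $x$ and $y$ are parallel $n$-cells of $P$.*

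*Proof.* Let $X$ be the reflection of $P$ into $(\omega,2)$-categories. Then $X$ is cofibrant, $\lambda X=\lambda P$ as chain complexes, and $X_2=P_2$. Parallel 2-cells are joined by zigzags of 3-cells in $P$, so $X$ is 3-full.

Suppose that $X$ is $i$-full with $3\le i<n$. By Proposition 3.4, parallel $i$-cells are equal in $\tau_iX$. Since $(i+1)$-cells are invertible, $X$ is $(i+1)$-full. Thus $X$ is $n$-full. By Proposition 3.3, a given $n$-cycle $z$ is equal to $[y']-[x']$ for some $n$-scalars $x',y'$ of $X$ at an object $v$.

Let $M=P(v,v)$, where $v$ is regarded as a 1-cell. By Lemma 3.6, $x'$ and $y'$ belong to $\Pi M$. Now $M$ is a commutative monoid under $\#_0$, which we write additively. For $k\ge2$ the operators $d_k^\alpha$ are additive. If $a\mathbin{\#}_kb$ is defined and $c=d_k^+a$, then
$$(a\mathbin{\#}_kb)+c=(a+c)\mathbin{\#}_k(b+c)=(a+c)\mathbin{\#}_k(c+b)=a+b.$$
Let $G$ be the group completion of $M$. The operators $d_k^\alpha$ extend to $G$, and the formula $a\mathbin{\#}_kb=a-d_k^+a+b$ makes $G$ into an ω-groupoid. By the displayed equation, $M\to G$ is a morphism of ω-categories. It therefore extends to a morphism $j\colon\Pi M\to G$.

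Let $K'$ be the part of $\lambda P$ in dimensions at least two, with dimensions lowered by two. The formula
$$a\mapsto([d_2^-a]_2,[d_2^+a]_2,[d_3^-a]_3,[d_3^+a]_3,\ldots)$$
defines a morphism $\theta\colon\Pi M\to\mu K'$. Its restriction to $M$ is additive, so it also induces an additive morphism $\theta'\colon G\to\mu K'$. We have $\theta'j=\theta$, because the two sides agree on $M$.

Put $g=jy'-jx'$. Then $d_n^\pm g=g$ and $d_{n-1}^\pm g=0$, and the component of $\theta'g$ in $(\lambda P)_n$ is $z$. Write $g=b-a$ with $a,b\in M$. After applying $d_n^-$, we can assume that $a$ and $b$ are $n$-cells, and we then have $[b]-[a]=z$. Since $d_{n-1}^\pm g=0$, there is an element $c$ of $M$ such that
$$d_{n-1}^\alpha a+c=d_{n-1}^\alpha b+c$$
in $M$ for both signs $\alpha$. After applying $d_{n-1}^-$, we can assume that $c$ is an $(n-1)$-cell. The cells $x=a+c$ and $y=b+c$ are then parallel, and $[y]-[x]=z$. ∎

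## 4. The lifting theorem

We now describe a class of chain complexes which can be lifted to coherent walking equivalences. We write $|b|$ for the dimension of a basis element $b$. A *based subcomplex* is a subcomplex spanned by basis elements.

**Definition 4.1.** A *complex with inverses* is an augmented chain complex $K$ with a basis, together with operations $b\mapsto\bar b$ and $b\mapsto ub$ on the set of positive-dimensional basis elements, such that the following hold:

(i) the 0-dimensional basis elements are $s$ and $t$, with $\varepsilon s=\varepsilon t=1$, and the 1-dimensional basis elements are $f$ and $\bar f$, with $\partial f=t-s$;

(ii) $b\mapsto\bar b$ is a dimension-preserving involution without fixed points, and $\partial\bar b=-\partial b$;

(iii) $u$ is injective, $|ub|=|b|+1$, and $\partial ub=b+\bar b$.

A *duality* on $K$ is an involutive automorphism $b\mapsto b^*$ which permutes the basis, exchanges $s$ and $t$, commutes with the two operations, and satisfies $b^*\notin\{b,\bar b\}$ for $|b|\ge2$.

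**Definition 4.2.** Let $L$ be a based subcomplex of a complex with inverses. A *lift* of $L$ is a polygraph $P$ with $\lambda P=L$ such that the following hold for $|b|=n>0$:

(i) if $b$ and $\bar b$ are in $L$, then $d_{n-1}^\alpha\bar b=d_{n-1}^{-\alpha}b$;

(ii) if $ub$ is in $L$ then it is a cell $d_{n-1}^-b\to b\mathbin{\#}_{n-1}\bar b$, and if $\overline{ub}$ is in $L$ then it is a cell in the opposite direction.

If a duality preserves $L$, then the lift is *self-dual* when the duality is induced by an automorphism of $P$.

Condition (ii) makes sense because a based subcomplex containing $ub$ or $\overline{ub}$ contains $b$ and $\bar b$. The last requirement on a duality is necessary for a self-dual lift of $K$ to exist: for $|b|\ge2$ the cells $b$ and $\bar b$ have the same 0-source, and the duality moves this object.

**Proposition 4.3.** *Let $K$ be an acyclic complex with inverses. For $m\ge1$, every lift of the $m$-skeleton of $K$ is $m$-full. Every lift of $K$ is contractible.*

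*Proof.* The generators $f$ and $\bar f$ give 1-fullness. A 1-cell is an alternating word in $f$ and $\bar f$, and the generators $uf$, $u\bar f$, $\overline{uf}$, $\overline{u\bar f}$ insert and delete the subwords $f\bar f$ and $\bar ff$. This gives 2-fullness. We continue by induction, using Proposition 3.5. Its first condition holds because of the generators $\bar b$. Its second holds because $ub$ and $u\bar b$ make $\bar b$ inverse to $b$ in the truncation. ∎

It remains to construct lifts. We do this in a relative and filtered form.

**Theorem 4.4.** *Let $K$ be a complex with inverses which is the union of based subcomplexes $K^{(1)}\subset K^{(2)}\subset\cdots$. Suppose that $K^{(k)}$ is acyclic for $k\ge2$, that $K^{(2)}$ contains the 2-skeleton of $K$, and that $K^{(2)}$ contains $b$ or $\bar b$ whenever $|b|=3$. Then every lift $P^{(1)}$ of $K^{(1)}$ extends to a sequence of polygraphs*
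$$P^{(1)}\subset P^{(2)}\subset\cdots$$
*such that $P^{(k)}$ is a lift of $K^{(k)}$. If $K$ has a duality preserving each $K^{(k)}$ and if $P^{(1)}$ is self-dual, then the $P^{(k)}$ can be taken to be self-dual.*

*Proof.* We construct the skeleta $P_n$ of the union, together with their subpolygraphs $P_n^{(k)}$, by induction on $n$. The 1-skeleta are determined by Definition 4.1(i). Suppose that the $n$-skeleta have been constructed for some $n\ge1$.

The involution $b\mapsto\bar b$, together with the duality if there is one, generates a group acting freely on the $(n+1)$-dimensional basis elements. In each orbit we choose one element $b$ and give it a source and target. The other members of the orbit then receive theirs from Definition 4.2(i) and from the duality on $P_n$. There are three cases.

Suppose first that the orbit contains an element $uc$. We take $b=uc$, with the source and target required by Definition 4.2(ii). Since $u$ is injective and its values have positive boundaries, the only other value of $u$ which can be in the orbit is $(uc)^*=u(c^*)$, and this also receives the required source and target. The choices agree with $P^{(1)}$ because $P^{(1)}$ is a lift. Any $K^{(k)}$ meeting the orbit contains $c$ and $\bar c$, so the choices respect the filtration.

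Suppose next that the orbit contains no value of $u$ but meets $K^{(1)}$. We take $b$ in $K^{(1)}$, with its source and target in $P^{(1)}$. The hypotheses on $P^{(1)}$ ensure agreement on any other members of the orbit in $K^{(1)}$.

In the remaining case, let $k\ge2$ be the least integer such that the orbit meets $K^{(k)}$, and take $b$ in $K^{(k)}$. We need parallel $n$-cells $x$ and $y$ in $P_n^{(k)}$ with $[y]-[x]=\partial b$.

- If $n=1$, then $\partial b$ is a multiple of $f+\bar f$, and we use two powers of $f\bar f$.
- If $n=2$, then $P_2^{(k)}=P_2$ is 2-full by Proposition 4.3, and we use Proposition 3.3.
- If $n\ge3$, then $\tau_2P_n^{(k)}=\tau_2P_3$, because $c$ and $\bar c$ impose the same relation for $|c|=3$. This truncation is contractible by Proposition 4.3. We also have $H_i(\lambda P_n^{(k)})=H_i(K^{(k)})=0$ for $3\le i<n$, so we can use Theorem 3.7.

This completes the inductive step. ∎

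Without the filtration, the result takes the following form.

**Theorem 4.5.** *A complex with inverses is the chain complex of a coherent walking equivalence if and only if it is acyclic. If it is acyclic and has a duality, then it is the chain complex of a self-dual coherent walking equivalence.*

*Proof.* Acyclicity is necessary by Theorem 2.4. Conversely, apply Theorem 4.4 with $K^{(1)}$ equal to the 1-skeleton and with $K^{(k)}=K$ for $k\ge2$, and then apply Proposition 4.3. ∎

## 5. Polarised noncrossing partitions

In this section we recall the complex $E$ of [7] and prove the conjecture.

A polarised noncrossing partition of $\{1,\ldots,N-1\}$ is a noncrossing partition together with a label $c_i\in\{0,1\}$ for each of its $N$ gaps, the two outer gaps included. Let $m_i$ be the size of the block with least element $i$, or zero if there is no such block. The polarised partitions then correspond to the words
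$$(m_1,c_1)\ldots(m_N,c_N)$$
such that $m_1+\cdots+m_i\ge i$ for $i<N$ and $m_1+\cdots+m_N=N-1$. We call these *admissible words*. Note that $m_N=0$.

The *level* of an admissible word is the position of its last letter other than $(0,0)$, or zero if there is no such letter. The words of level at most one are
$$\psi_m^c=(m,c)(0,0)\ldots(0,0),$$
of length $m+1$. If $x$ has length $N\ge i$ and level less than $i$, let $x\circ_i\psi_m^c$ be obtained from $x$ by changing the $i$th letter to $(m,c)$ and appending $m$ letters $(0,0)$. We extend $\circ_i$ bilinearly. Each word of level $i\ge2$ has a unique expression of this form with $(m,c)\ne(0,0)$; this is the last step of the rightmost decomposition of [7].

**Definition 5.1.** The complex $E$ has basis $s,t$ in dimension zero, with $\varepsilon s=\varepsilon t=1$. In dimension $N>0$ its basis consists of the admissible words of length $N$. The boundary is given by
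$$\partial\psi_0^c=(-1)^c(t-s),\qquad \partial\psi_{m+1}^c=\psi_m^{1-c}+(-1)^m\psi_m^c,$$
and, for a word $x\circ_i\psi_m^c$ of level $i\ge2$ with $|x|=N$, by
$$\partial(x\circ_i\psi_m^c)=\begin{cases}
-\partial x&\text{if } i=N,\ m=0,\\
x\circ_i\partial\psi_m^c&\text{if } i=N,\ m>0,\\
\partial x\circ_i\psi_0^1&\text{if } i<N,\ m=0,\\
\partial x\circ_i\psi_m^c+(-1)^{N-i}\,x\circ_i\partial\psi_m^c&\text{if } i<N,\ m>0.
\end{cases}$$
The based subcomplex $E^{(k)}$ is spanned by $s$, $t$ and the words of level at most $k$.

It is shown in [7] that $E$ is a chain complex and that the $E^{(k)}$ are acyclic. The acyclicity can be read from the formulae. The complexes $E^{(0)}$ and $E^{(1)}$ are acyclic by inspection. For $i\ge2$, the quotient $E^{(i)}/E^{(i-1)}$ is, up to a shift, the tensor product of the part of $E^{(i-1)}$ in dimensions at least $i$ with the exact free complex $E^{(1)}/E^{(0)}$.

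**Proposition 5.2.** *The complex $E$ is a complex with inverses, and it has a duality which preserves $E^{(k)}$ for $k\ge1$.*

*Proof.* For a word $b$ of length $N$, let $\bar b$ be obtained by changing $c_N$, and let $b^*$ be obtained by changing $c_1$. Let $ub$ be obtained by replacing the last letter $(0,c_N)$ with $(1,c_N)(0,0)$. Put $f=\psi_0^0$ and $s^*=t$.

For $N=1$ the equations of Definition 4.1 are immediate. For $N\ge2$, let $x$ be the member of $\{b,\bar b\}$ whose last letter is $(0,0)$. Then $\bar x=x\circ_N\psi_0^1$, so $\partial\bar x=-\partial x$. Also $ub=x\circ_N\psi_1^{c_N}$, so
$$\partial ub=x\circ_N(\psi_0^0+\psi_0^1)=b+\bar b.$$

The operation $b\mapsto b^*$ commutes with $\partial$ on the $\psi_m^c$, and it commutes with $-\circ_i\psi_m^c$ for $i\ge2$. By induction on the level it is a chain map. It clearly commutes with the two operations and preserves $E^{(k)}$ for $k\ge1$. For $N\ge2$ the labels $c_1$ and $c_N$ occupy different positions, so $b^*\notin\{b,\bar b\}$. ∎

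**Example 5.3.** The following lift of $E^{(1)}$ is taken from [7]. Apply the left adjoint of Street's nerve [16] to the nerve of the category consisting of an isomorphism between $s$ and $t$. The result is a polygraph generated by the nondegenerate simplexes, and its chain complex is the normalised chain complex.

There are two nondegenerate $(m+1)$-simplexes, with vertices $(s,t,s,\ldots)$ and $(t,s,t,\ldots)$. Their inner faces are degenerate, so they have the boundaries prescribed for $\psi_m^0$ and $\psi_m^1$. The 2-dimensional generators are $uf\colon s\to f\bar f$ and $u\bar f\colon t\to\bar ff$. Definition 4.2 imposes no conditions for $|b|\ge2$, because $ub$, $\overline{ub}$ and one of $b,\bar b$ then have level at least two. Thus we have a lift, and the symmetry of the category makes it self-dual.

We can now prove the conjecture.

**Theorem 5.4.** *There are polygraphs $0E\subset1E\subset2E\subset\cdots$, with union $\omega E$, which have the following properties.*

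(i) *$\lambda(kE)=E^{(k)}$ for all $k$, and $\lambda(\omega E)=E$.*

(ii) *$\omega E$ is a self-dual coherent walking equivalence, and its duality preserves $kE$ for $k\ge1$.*

(iii) *$\tau_k(kE)=\tau_k(\omega E)$ for all $k$, and this $k$-category is contractible.*

*Moreover $0E$ is the free category on an arrow and $1E$ is the polygraph of Example 5.3.*

*Proof.* The complex $E^{(k)}$ contains every word of length at most $k$, and it contains exactly one of $b$ and $\bar b$ when $|b|=k+1$. By Proposition 5.2 we can therefore apply Theorem 4.4, starting from Example 5.3. We let $0E$ be generated by $s$, $t$ and $f$. This gives (i), and Proposition 4.3 gives (ii).

The polygraphs $kE$ and $\omega E$ have the same $k$-skeleton. Their $(k+1)$-dimensional generators impose the same relations on it, because $\bar b$ has the source and target of $b$ interchanged. They therefore have the same $k$-truncation, which is contractible by (ii). ∎

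## 6. The smallest walking equivalences

We will now find out how many generators are really needed. We start with the lower bounds.

**Proposition 6.1.** *Let $P$ be a coherent walking equivalence, let $v$ be an object, and let $n\ge2$. Then there is an $n$-dimensional generator $b$ with $d_{n-1}^-b=v\ne d_{n-1}^+b$, and there is one with $d_{n-1}^+b=v\ne d_{n-1}^-b$.*

*Proof.* We first observe that $x\mathbin{\#}_ky=v$ implies $x=y=v$. Indeed, let $m$ be the least integer such that $x,y\in P_m$. If $m>k$ then $[x]_m+[y]_m=0$, so both chains vanish and $x,y\in P_{m-1}$, which is a contradiction. Hence $m\le k$, and so $x=y=x\mathbin{\#}_ky$.

Next, there is an $(n-1)$-cell $x\ne v$ parallel to $v$. For $n=2$ we take a loop through the other object. Given such a cell $x$ for one value of $n$, a composite of $n$-cells $v\to x\to v$ will do for the next value, by the observation just made.

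Now take an $n$-cell $v\to x$, and write it as a $\#_{n-1}$-composite of cells each involving one $n$-dimensional generator. Some factor $y$ has source $v$ and target different from $v$. Let $b$ be its generator. The source of $y$ is the composite obtained from $y$ by replacing $b$ with $d_{n-1}^-b$. All the factors in this composite are equal to $v$, so $y=b$. The second generator is found in the same way from a cell $x\to v$. ∎

This accounts for four generators in each dimension $n\ge2$. For $n\ge3$ their 1-sources and 1-targets are objects, so the next result gives a fifth.

**Proposition 6.2.** *Let $P$ be a coherent walking equivalence and let $n\ge3$. Then there is an $n$-dimensional generator $b$ such that $d_1^-b$ and $d_1^+b$ are not both objects.*

*Proof.* We construct an ω-category $S$ which records the 1-dimensional generators left untouched by a cell. Its elements are the sequences
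$$(p,q;\rho_2^-,\rho_2^+,\rho_3^-,\rho_3^+,\ldots),$$
where $p,q\ge0$ and the $\rho_k^\alpha$ are partial injections from $\{1,\ldots,p\}$ to $\{1,\ldots,q\}$ such that $\rho_{k+1}^\alpha\subset\rho_k^-\cap\rho_k^+$. Such a sequence is eventually constant.

The only object is the element with $p=q=0$. The operators $d_1^-$ and $d_1^+$ give $(p,p;\mathrm{id},\mathrm{id},\ldots)$ and $(q,q;\mathrm{id},\mathrm{id},\ldots)$. For $k\ge2$, the operator $d_k^\alpha$ replaces all the entries with subscript at least $k$ by $\rho_k^\alpha$.

The operation $\#_0$ is entrywise juxtaposition, and $\#_1$ is entrywise composition. For $k\ge2$, the composite $x\mathbin{\#}_ky$ has the common entries of $x$ and $y$ below $k$, the entry $\rho_k^-$ of $x$, the entry $\rho_k^+$ of $y$, and the intersections of corresponding entries above $k$.

The only axiom which is not immediate is the interchange of $\#_1$ with $\#_k$ for $k\ge2$. With partial injections composed from left to right, it says that
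$$(\rho\cap\sigma)(\rho'\cap\sigma')=\rho\rho'\cap\sigma\sigma'.$$
This holds because, in a $\#_k$-composite, $\rho$ and $\sigma$ are contained in a common partial injection.

Define $F\colon P\to S$ as follows. A 1-dimensional generator goes to $(1,1;\mathrm{id},\ldots)$. A generator of dimension $k\ge2$ goes to the element with the required source and target whose entries are empty from subscript $k$ onwards.

Let $w\neq s$ be a 1-cell which is a loop at $s$. Let $x_2$ be a composite of 2-cells $w\to s\to w$, and for $k\ge2$ let $x_{k+1}$ be a composite of $(k+1)$-cells $w\to x_k\to w$. By induction the entries of $Fx_k$ with subscript $k$ are empty, so $Fx_k\ne Fw$.

If the proposition were false, then $F$ would send every $n$-dimensional generator to the object of $S$. It would therefore map $P_n$ into $S_{n-1}$. An $n$-cell $w\to x_{n-1}$ would then give $Fw=Fx_{n-1}$, which is a contradiction. ∎

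To attain these bounds, we must make a few generators do two things: they must kill the homology, and they must make the previous generators invertible. The next lemma deals with the homology.

**Lemma 6.3.** *Let $P$ be an $n$-full polygraph with objects $s,t$ and with finitely many generators, where $n\ge2$. Let $Z$ be its group of $n$-cycles, and let $\sigma_s,\sigma_t$ be $n$-scalars at $s,t$.*

(i) *If $Z$ is generated by three elements, then there are $n$-scalars $\beta_s,\kappa$ at $s$ and $\beta_t$ at $t$ such that $\sigma_v$ divides $\beta_v$ for $v=s,t$ and such that $[\beta_s],[\kappa],[\beta_t]$ generate $Z$.*

(ii) *If $P$ is self-dual and $Z$ is generated by two elements and their duals, then there are $n$-scalars $\beta_s,\kappa$ at $s$ such that $\sigma_s\sigma_t^*$ divides $\beta_s$ and such that $[\beta_s],[\kappa]$ and their duals generate $Z$.*

*Proof.* Let $N_v\subset Z$ be the monoid of chains of $n$-scalars at $v$. By Proposition 3.3, $N_v-N_v=Z$. Call a cycle $e$ *large* if, for each $z\in Z$, we have $z+ke\in N_s\cap N_t$ for all sufficiently large $k$. A sum of large cycles is large, and so is the dual of a large cycle.

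We first show that large cycles exist. Let $z_1,\ldots,z_r$ generate $Z$. Since $N_v-N_v=Z$, there is an element $w_v\in N_v$ such that $w_v\pm z_i\in N_v$ for all $i$. Every member of
$$W=(w_s+N_s)\cap(w_t+N_t)$$
is then large. Choose 1-cells $f\colon s\to t$ and $g\colon t\to s$. For scalars $x$ at $t$, the cells $fxg$ are all parallel. By closing them and using Proposition 3.2(i), we see that $N_s$ contains a translate of $N_t$. Any two translates of $N_t$ in $Z$ meet, so $W$ is non-empty.

Note also that if $e$ is large and $z\in Z$, then $z+ke$ lies in $W$ for all sufficiently large $k$, and is therefore large.

(i) Let $g_1,g_2,g_3$ generate $Z$, and let $e$ be large. After changing the generators by an element of $GL_3(\mathbf Z)$, we can assume that $e$ is a multiple of $g_1$. Add a multiple of $e$ to $g_2$, so that $g_2$ becomes a large member of $N_s$. Then add multiples of $g_2$ to $g_1$ and $g_3$, so that $g_1\in[\sigma_s]+N_s$ and $g_3\in[\sigma_t]+N_t$. The three elements still generate $Z$, and they are the chains of scalars $\beta_s,\kappa,\beta_t$ as required.

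(ii) Let $g_1,g_2$ and their duals generate $Z$, and let $e$ be large. Then $e+e^*$ is large and is an integer combination of $g_1+g_1^*$ and $g_2+g_2^*$. After a change in $GL_2(\mathbf Z)$, it is a multiple of $g_1+g_1^*$. Add a multiple of $e+e^*$ to $g_2$, so that $g_2$ becomes a large member of $N_s$. Then add a multiple of $g_2$ to $g_1$, so that $g_1\in[\sigma_s\sigma_t^*]+N_s$. The two elements and their duals still generate $Z$. ∎

We now combine all the invertibility relations into a single cell.

**Proposition 6.4.** *Let $P$ be an $n$-full $n$-dimensional polygraph with objects $s,t$ and with finitely many generators, where $n\ge2$. Let $Z$ be its group of $n$-cycles.*

(i) *If $Z$ is generated by three elements, then $P$ can be made $(n+1)$-full by adjoining five $(n+1)$-dimensional generators.*

(ii) *If $P$ is self-dual and $Z$ is generated by two elements and their duals, then $P$ can be made $(n+1)$-full by adjoining three $(n+1)$-dimensional generators whose sum is a cycle, together with their three duals.*

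*Proof.* For each $n$-dimensional generator $c$, choose an $n$-cell $c'$ in the opposite direction. List the cells $c\mathbin{\#}_{n-1}c'$ and $c'\mathbin{\#}_{n-1}c$ as $y_1,\ldots,y_m$. Let $x_i=d_{n-1}^\pm y_i$, so that $x_i$ and $y_i$ are parallel $n$-cells. Choose 1-cells $h_0,\ldots,h_m$ such that
$$A=h_0x_1h_1\cdots x_mh_m,\qquad B=h_0y_1h_1\cdots y_mh_m$$
are defined and are loops at $s$. Then $A$ and $B$ are parallel.

For each $i$ there are factorisations
$$AB^\circ=A_i'x_iA_i'',\qquad BA^\circ=B_i'y_iB_i'',$$
with corresponding factors parallel. Choose 1-cells $p_i\colon d_0^-x_i\to s$ and $q_i\colon s\to d_0^+x_i$, and consider the finite list of scalars
$$A^\circ,\ A^\circ,\ B^\circ,\ B^\circ,\qquad (p_iA_i')^\circ,\ (p_iB_i')^\circ,\ (A_i''q_i)^\circ,\ (B_i''q_i)^\circ\quad(1\le i\le m).$$
For $v=s,t$, let $\sigma_v$ be the product of those members of the list which are scalars at $v$. Choose further scalars as in Lemma 6.3, putting $\beta_t=\beta_s^*$ in case (ii). In both cases $\sigma_v$ divides $\beta_v$.

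Adjoin the three generators
$$s\to\beta_s,\qquad \beta_s\kappa\to s,\qquad ABBA\to BAAB\kappa.$$
In case (i) adjoin also $t\to\beta_t$ and $\beta_t\to t$. In case (ii) adjoin instead the duals of the three generators. Call the result $P'$. The boundaries of the three generators are $[\beta_s]$, $-[\beta_s]-[\kappa]$ and $[\kappa]$. Their sum is therefore a cycle, and $H_n(\lambda P')=0$. We will verify the other two conditions of Proposition 3.5.

Write $x\approx y$ if $x\Rightarrow y$ and $y\Rightarrow x$ in $P'$; this is a congruence on the $n$-cells. By Proposition 3.2(ii), we may close any of the four pairs of factors in the relation $ABBA\Rightarrow BAAB\kappa$. Closing all four gives
$$(A^\circ B^\circ)^2\Rightarrow(A^\circ B^\circ)^2\kappa.$$
Since $(A^\circ B^\circ)^2$ divides $\beta_s$, we get
$$s\Rightarrow\beta_s\Rightarrow\beta_s\kappa\Rightarrow s.$$
Hence $\beta_s\approx\beta_s\kappa\approx s$, and so $\kappa\approx s$. We also have $\beta_t\approx t$, directly in case (i) and by duality in case (ii). Every scalar in the list is therefore invertible modulo $\approx$, and $ABBA\Rightarrow BAAB$.

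In this last relation, close all the factors but one and cancel invertible scalars. Leaving the first, second, third or fourth factor open gives, respectively,
$$AB^\circ\Rightarrow BA^\circ,\qquad A^\circ B\Rightarrow B^\circ A,\qquad BA^\circ\Rightarrow AB^\circ,\qquad B^\circ A\Rightarrow A^\circ B.$$
Let $\gamma$ be a scalar with $\gamma B^\circ\approx A^\circ$. Then $A\approx B\gamma$ and $A\approx\gamma B$, so that
$$AB\approx B\gamma B\approx BA.$$
It follows that $ABBA\approx BAAB\kappa$. Each of the three generators therefore has its source congruent to its target. The same is true of the remaining generators, directly or by duality. This is the first condition of Proposition 3.5.

Finally, compose the relation $AB^\circ\approx BA^\circ$ with $p_i$ and $q_i$, and close the outer factors. We get
$$(p_iA_i')^\circ\,x_i\,(A_i''q_i)^\circ\approx(p_iB_i')^\circ\,y_i\,(B_i''q_i)^\circ.$$
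The four scalars are invertible in $\tau_nP'$, and $x_i$ is an identity $n$-cell, so $y_i$ is invertible in $\tau_nP'$. Thus $c\mathbin{\#}_{n-1}c'$ and $c'\mathbin{\#}_{n-1}c$ are both invertible for each $n$-dimensional generator $c$, and it follows that $c$ is invertible. By Proposition 3.5, $P'$ is $(n+1)$-full. ∎

The upper and lower bounds now agree.

**Theorem 6.5.** (i) *A coherent walking equivalence has at least*
$$2,\ 2,\ 4,\ 5,\ 5,\ 5,\ \ldots$$
*generators in dimensions $0,1,2,3,4,5,\ldots$, and there is one which attains all these bounds.*

(ii) *A self-dual coherent walking equivalence has at least*
$$2,\ 2,\ 4,\ 6,\ 6,\ 6,\ \ldots$$
*generators in these dimensions, and there is one which attains all these bounds.*

*Proof.* There must be 1-dimensional generators $s\to t$ and $t\to s$. The other lower bounds in (i) come from Propositions 6.1 and 6.2. In the self-dual case the involution changes the 0-source of every generator, so the number of generators in each dimension is even if it is finite. This gives the lower bounds in (ii).

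For the constructions, let $P_2$ be generated by $f\colon s\to t$, $f^*\colon t\to s$, two cells $s\to ff^*$ and $ff^*\to s$, and the duals of these two cells. It is self-dual, and it is 2-full as in the proof of Proposition 4.3. Write $Z_n$ for the group of $n$-cycles in $P_n$. Then $Z_2$ has rank three.

For (i), apply Proposition 6.4(i) repeatedly. At each stage there is an exact sequence
$$0\to Z_{n+1}\to\mathbf Z^5\to Z_n\to0.$$
The ranks are alternately three and two, so the construction can always be continued. The union is contractible.

For (ii), apply Proposition 6.4(ii) repeatedly. The exact sequences now have $\mathbf Z^6$ in the middle, so every $Z_n$ has rank three. Let $w$ be the sum of the $n$-dimensional generators with 0-source $s$. This is a cycle, by inspection for $n=2$ and by construction for $n>2$. Since $w$ and $w^*$ are sums of disjoint non-empty sets of basis elements, they span a direct summand of rank two in the chain group. The quotient $Z_n/\langle w,w^*\rangle$ is therefore infinite cyclic. Thus $Z_n$ is generated by two elements and their duals, and the construction can always be continued. The union is self-dual and contractible. ∎

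## 7. Relations with earlier work

Steiner's theorem [15] identifies the cells of an ω-category with a loop-free atomic basis with double sequences of nonnegative chains. It cannot be applied to $E$, as is pointed out in [7]. Proposition 3.4 and Theorem 3.7 are substitutes for its uniqueness and existence statements. They are less precise, and this is why our lifts depend on choices.

Propositions 3.3 and 3.4 form a kind of Hurewicz theorem, and lifting a chain complex one cell at a time by such a theorem is a classical procedure for CW-complexes. The corresponding theory for ω-groupoids is due to Brown and Higgins [4]. Proposition 3.3 rests on the homotopy invariance of the chain complex, which goes back to Métayer [12]. The use of the Eckmann–Hilton argument and group completion to make weakly invertible structures linear goes back to Simpson [14]. In Theorem 3.7 we use these ideas to return to the original polygraph, whose higher cells need not be invertible in any sense.

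The complex $E$, its filtration, its acyclicity, its self-duality and Example 5.3 are all due to Hadzihasanovic [7]. The new assertion in Theorem 5.4 is the existence of the polygraphs $kE$ for $k\ge2$ and of their contractible union. In dimension $N>0$, the number of generators of $\omega E$ is $2^N$ times the $(N-1)$st Catalan number. The model of [8] also has exponentially many generators. Both models supply invertibility witnesses cell by cell, and Theorem 6.5 shows that the resulting growth is not forced by coherence or by self-duality.

For the purpose of witnessing invertibility, all these models are interchangeable. Indeed, let $P$ and $Q$ be coherent walking equivalences, each with a chosen generator $s\to t$. Since $P$ is free and $Q$ is contractible, there is a morphism $P\to Q$ preserving the chosen generator, and there is similarly one in the other direction. A 1-cell in an ω-category therefore extends to the model of [8] if and only if it extends to any one of the models constructed here.
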